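\documentclass[a4paper]{article}
\usepackage[inner=3cm,outer=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Failure of unique continuation from the wall shear stress\\ for the Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a Stokes flow is determined by its velocity and its shear stress on part of a wall, with no information on the pressure. This question governs the identification of a slip coefficient and the controllability by tangential boundary velocities. We show that the answer is negative even for eigenfunctions: there are smooth domains, diffeomorphic to the disc or to the ball, with a no-slip eigenfunction whose gradient vanishes on a non-empty open part of the boundary. In the plane, any smooth domain with a simple eigenvalue becomes such a domain after a modification near one arbitrary boundary point. The proof solves a degenerate free boundary problem by the Nash--Moser theorem. We also prove that a wall on which a non-trivial flow exerts no shear is analytic on a dense open subset. Hence one measurement identifies the slip coefficient of a nowhere analytic wall.
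\end{abstract}
\textit{Keywords:} Stokes system, Unique continuation, Inverse boundary coefficient problem, Navier boundary condition, Tangential boundary control, Free boundary problem.

\section{Introduction}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected open set of class $\mathcal C^\infty$. Its boundary is the disjoint union of a non-empty wall $\Gamma_0$ and an accessible part $\Gamma_e$, which may be empty. Each of them is a union of connected components of $\partial\Omega$. We write $n$ for the outer unit normal, $[\,\cdot\,]_\tau$ for the tangential part of a vector, $\mathbb Du=\frac12(\nabla u+\nabla u^T)$ and $\sigma(u,p)=2\mathbb Du-pI$. We study the system
\begin{equation}\label{sys}
\left\{\begin{array}{rcll}
-\Delta u+\nabla p&=&\lambda u,&\text{in }\Omega,\\
\dv u&=&0,&\text{in }\Omega,\\
\sigma(u,p)n&=&g,&\text{on }\Gamma_e,\\
u+\ell\,[\sigma(u,p)n]_\tau&=&0,&\text{on }\Gamma_0.
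\end{array}\right.
\end{equation}
The last line is Navier's condition, and it implies $u\cdot n=0$. The function $\ell\ge0$ is the slip length, $1/\ell$ is a tangential Robin coefficient, and $\ell=0$ is the no-slip condition. Wherever $u$ vanishes on an open part of the wall, the shear stress $[\sigma(u,p)n]_\tau$ equals $\partial_nu$.

Boulakia, Egloffe and Grandmont \cite{BEG} studied the recovery of a coefficient $q$ in the Robin condition $\partial_nu-pn+qu=0$ on $\Gamma_0$ from data on $\Gamma_e$. If two different coefficients produce the same data, then the velocity and the whole normal stress vanish on an open set. The theorem of Fabre and Lebeau \cite{FL} excludes this, and $q$ is identifiable. The stability estimates of \cite{BEG} use additional traces of the pressure, and that paper closes by asking whether fewer measurements suffice. Badra, Caubet and Dard\'e \cite{BCD} reduced the measurements to the velocity and the normal stress. They also observed \cite[Remark 1.6]{BCD} that the identifiability argument breaks down for Navier's condition. There it only yields
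\begin{equation}\label{over}
u=0\quad\text{and}\quad\partial_nu=0\qquad\text{on a non-empty open set }\Gamma\subset\partial\Omega,
\end{equation}
with nothing known about the pressure.

If the boundary data outside $\Gamma$ are free, then \eqref{over} has elementary solutions such as $u=(x_2^2,0)$, $p=2x_1$; see \cite[Appendix C]{LPT}. The real question concerns flows whose boundary conditions are prescribed everywhere. Its basic form is the following.
\begin{quote}
(UC)\quad Must a solution of $-\Delta u+\nabla p=\lambda u$, $\dv u=0$ in $\Omega$, $u=0$ on $\partial\Omega$, which satisfies \eqref{over}, vanish identically?
\end{quote}
For the Laplacian, the analogous statement is the uniqueness of the Cauchy problem. For the Stokes system, (UC) is equivalent to approximate controllability by tangential velocities supported in $\Gamma$. The Rellich identity
\[
\int_{\partial\Omega}|\partial_nu|^2\,x\cdot n=2\lambda\int_\Omega|u|^2
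\]
proves (UC) when $\Gamma=\partial\Omega$. It therefore proves it for every $\Gamma$ when $\partial\Omega$ is connected and analytic. Osses \cite{Osses} obtained it under a geometric condition of multiplier type. Ortega and Zuazua \cite{OZ} met the question in their study of the Stokes spectrum and proved that (UC) holds for generic plane domains; see \cite{CKL} for the generic spectrum in dimension three. Its version for the Oseen operator underlies tangential feedback stabilization \cite{BLT,Trig,BL,LPT}. The companion problem, in which the pressure is observed instead of the shear, has the ball as a counterexample \cite{LZ}. For (UC), to our knowledge, neither a proof for general smooth domains nor a counterexample was known.

Our main result, Theorem \ref{main}, shows that \emph{(UC) is false}, in dimensions two and three, in smooth domains diffeomorphic to a ball. In the plane it can fail for the first eigenfunction, and the domains in which it fails are dense for the Hausdorff distance. As a consequence, the Stokes system is in general neither approximately controllable nor null controllable by localized tangential velocities. The theorem also covers stationary flows. Given any flux $g$ (axisymmetric without swirl if $d=3$), an arbitrarily localized change of the wall creates a patch whose slip length has no effect on the flow.

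In the other direction, Theorem \ref{analytic} shows that \eqref{over} forces $\Gamma$ to be analytic on a dense open subset. Thus (UC) holds for everywhere analytic connected boundaries, it holds for nowhere analytic boundaries, and it can fail in between. On a nowhere analytic wall, we deduce that the slip length is identifiable. This is the Stokes counterpart of the regularity results for non-scattering obstacles \cite{CV,SS}, and it uses the hodograph method of \cite{KNS}.

Walls shaped so that the skin friction vanishes go back to the work of Stratford \cite{Strat} on turbulent boundary layers. Partially overdetermined problems for the Laplacian are considered in \cite{FGLP}. The difficulty here is a degeneracy. To leading order, moving a flat wall by $\eta$ changes the shear $s$ by $c\eta+2|D|(s\eta)$, where $c$ is the normal derivative of the vorticity and $|D|$ is the Fourier multiplier $|\xi|$. This operator drops from order one to order zero exactly where we want $s$ to vanish. We first dig a small cavity at the bottom of which $s$ has a double zero, with $s$ and $c$ of the same sign nearby. We then open this zero into an arc, at a much smaller scale, by a scheme that preserves the sign of $s$.

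Section \ref{prelim} collects the tools. Section \ref{ident} contains the positive results, and Section \ref{fail} the construction of the counterexamples. A linear estimate is proved in the appendix. Throughout, $C$ denotes a constant that may change from line to line. A function is \emph{clamped} on a curve if it vanishes there together with its gradient.

\section{Preliminary results}\label{prelim}
\subsection{Weak formulation and stream function}\label{weak}
In this subsection $\ell=0$. We treat two versions of \eqref{sys} together:
\begin{itemize}
\item[(E)] $\Gamma_e=\emptyset$, $\lambda$ is an eigenvalue and $u\ne0$;
\item[(S)] $\Gamma_e\neq\emptyset$, $\lambda=0$ and $g$ is a given smooth field.
\end{itemize}
When $d=3$, a set or a vector field is called \emph{symmetric} if it is invariant under all isometries that fix the $x_3$-axis pointwise. Symmetric fields are thus axisymmetric without swirl. We identify symmetric sets with their meridian sections, we let $\rho$ be the distance to the axis, and we divide integrals by $2\pi$. When $d=2$, all sets and fields are called symmetric and $\rho=1$.

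Let $\Omega$ and $g$ be symmetric. Let $V(\Omega)$ be the space of symmetric divergence-free fields in $H^1(\Omega)^d$ that vanish on $\Gamma_0$. They are always extended by zero across the wall. With $(\cdot,\cdot)$ the $L^2$ product, the weak form of \eqref{sys} is
\begin{equation}\label{wf}
a_\lambda(u,v):=2(\mathbb Du,\mathbb Dv)-\lambda(u,v)=L(v):=\int_{\Gamma_e}g\cdot v\qquad\text{for all }v\in V(\Omega).
\end{equation}
Averaging test fields over the symmetry group shows that a solution $u\in V(\Omega)$ solves \eqref{sys}, and it is smooth. By Korn's inequality, $a_0$ is coercive. In case (E), $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ are the eigenvalues in $V(\Omega)$, and multiplicities are counted in this space.

A \emph{chart} at a point of the wall off the axis is a system of orthonormal coordinates $z=(x,y)$ centred at this point, with a small square $\mathcal N$ in which $\Omega=\{y>h(x)\}$ and $h(0)=h'(0)=0$. We modify the wall by adding to $h$ a smooth, uniformly small, compactly supported function. For a sequence of such modifications tending uniformly to zero,
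\begin{equation}\label{conv}
\lambda_k(\Omega_j)\to\lambda_k(\Omega)\qquad\text{for every }k.
\end{equation}
This follows from the min--max principle, because compactly supported fields are dense in $V(\Omega)$ and weak $H^1$ limits of elements of $V(\Omega_j)$ belong to $V(\Omega)$.

In $\mathcal N$, each $u\in V(\Omega)$ can be written $u=\rho^{-1}\nabla^\perp\psi_u$, where $\psi_u$ vanishes below the wall and $\|\psi_u\|_{H^2(\mathcal N)}\le C\|u\|_{H^1}$. Put
\[
M=\Delta-\rho^{-1}\nabla\rho\cdot\nabla,\qquad P_\lambda=M^2+\lambda M .
\]
If $\varphi\in H^2_0(\Omega\cap\mathcal N)$ and $v=\rho^{-1}\nabla^\perp\varphi$, then $v\in V(\Omega)$ and
\begin{equation}\label{stream}
a_\lambda(u,v)=\int\rho^{-1}\big(M\psi_u\,M\varphi-\lambda\nabla\psi_u\cdot\nabla\varphi\big)\,dz=\langle\rho^{-1}P_\lambda\psi_u,\varphi\rangle .
\end{equation}
So the stream function of a solution is clamped on the wall and solves $P_\lambda\psi=0$, an equation with principal part $\Delta^2$. At a point of the wall, each of the conditions $\partial_nu=0$, $\Delta\psi=0$ and $\partial_y^2\psi=0$ is equivalent to $\nabla u=0$.

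\subsection{An implicit function theorem}
We use the terminology of Hamilton \cite[Part II]{Ham}. The spaces $\R$ and $\mathcal C^\infty(X)$, where $X$ is a compact manifold with or without boundary, are tame, and so are their finite products. Nonlinear differential operators and restrictions are smooth tame maps, and so are compositions of such maps. The following form of the Nash--Moser theorem is \cite[Theorem III.3.3.1]{Ham}.

\begin{theorem}\label{NM}
Let $\mathcal B,\Theta,\mathcal H$ be tame spaces and let $A$ be a smooth tame map from a neighbourhood of $(\theta_0,\beta_0)\in\Theta\times\mathcal B$ to $\mathcal H$, with $A(\theta_0,\beta_0)=0$. Assume that there are smooth tame maps $J(\theta,\beta)G$, linear in $G\in\mathcal H$, and $Q(\theta,\beta)\{G',G\}$, bilinear in $G',G\in\mathcal H$, such that in this neighbourhood
\[
D_\beta A(\theta,\beta)\,J(\theta,\beta)G=G+Q(\theta,\beta)\{A(\theta,\beta),G\}.
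\]
Then there is a smooth tame, hence continuous, map $\theta\mapsto\beta(\theta)$ on a neighbourhood of $\theta_0$ such that $A(\theta,\beta(\theta))=0$.
\end{theorem}

\subsection{A boundary problem with degenerate slip}
Let $D\subset\R^2$ be a smooth bounded domain with \emph{inner} unit normal $\nu$. We denote by $\|\cdot\|_k$ the $H^k$ norm on $D$ or on $\partial D$. In the next lemma the coefficient $\ell$ may vanish on an arbitrary closed set. The proof is in the appendix.

\begin{lemma}\label{slip}
There is $\delta_0>0$ with the following property. Let $P$ be a real differential operator of order four whose coefficients are smooth on $\overline D$ and within $\delta_0$ of those of $\Delta^2$ in $\mathcal C^2(\overline D)$. Let $\ell\in\mathcal C^\infty(\partial D)$, $\ell\ge0$. Then, for all smooth data, the problem
\begin{equation}\label{slipeq}
Pv=F\ \text{ in }D,\qquad v=G_0,\quad\partial_\nu v-\ell\,\partial_\nu^2v=G_1\ \text{ on }\partial D
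\end{equation}
has a unique solution $v\in\mathcal C^\infty(\overline D)$. If $P$ and $\ell$ are smooth tame functions of a parameter, and satisfy these assumptions for all its values, then $v$ is a smooth tame function of the parameter and of $(F,G_0,G_1)$.
\end{lemma}

\section{Identifiability}\label{ident}
\subsection{Unique continuation}
No symmetry is assumed in this section. An open part of $\partial\Omega$ is \emph{nowhere analytic} if none of its non-empty open subsets is a real analytic hypersurface. This property is generic, in the sense of Baire, among smooth boundaries.

\begin{theorem}\label{analytic}
Let $\lambda,\mathsf R\in\R$ and let $(u,p)\in H^2(\Omega)^d\times H^1(\Omega)$, $u\not\equiv0$, solve
\[
-\Delta u+\mathsf R\,(u\cdot\nabla)u+\nabla p=\lambda u,\qquad\dv u=0\qquad\text{in }\Omega.
\]
If \eqref{over} holds, then $\{x\in\Gamma:\nabla p(x)\neq0\}$ is open and dense in $\Gamma$, and it is a real analytic hypersurface. In particular, (UC) holds when $\Gamma$ is nowhere analytic.
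\end{theorem}

\begin{proof}[Proof of Theorem \ref{analytic}]
Since $u=0$ on $\Gamma$, the pair $(u,p)$ is smooth up to $\Gamma$. Since $\nabla u=0$ there, the Hessian of $u_j$ is $(\Delta u_j)\,n\otimes n$. The equation and the derivatives of $\dv u=0$ then give
\begin{equation}\label{hess}
\nabla^2u_j=\partial_jp\;n\otimes n,\qquad\nabla p\cdot n=0\qquad\text{on }\Gamma.
\end{equation}
Suppose that $\nabla p$ vanishes on a connected open subset of $\Gamma$. After subtracting a constant from $p$, we can extend $(u,p)$ by zero across this subset to a solution in a larger connected open set. Solutions are analytic in the interior, so $u\equiv0$, a contradiction. This proves the density.

Now let $\nabla p\neq0$ at a point of $\Gamma$. Take it as the origin, with $e_d$ the inner normal and $\nabla p(0)=ce_1$, $c>0$. Put $v=\partial_du_1/c$ and $\pi=p/c$. Then
\begin{equation}\label{hod1}
\Delta v-\partial_1\partial_d\pi=f_1,\qquad\Delta\pi=f_2,\qquad\Delta u=f_3,
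\end{equation}
where the $f_j$ are polynomials in $v,\pi,u$ and their first derivatives. On $\Gamma$ we have $v=0$ and, by \eqref{hess}, $\nabla v=\partial_1\pi\,n_d\,n$. Hence $\nabla v(0)=e_d$, and
\begin{equation}\label{hod2}
u=0,\qquad\nabla\pi\cdot\nabla v=0,\qquad|\nabla v|^2=\partial_1\pi\,\partial_dv\qquad\text{on }\Gamma.
\end{equation}
Take $x'=(x_1,\dots,x_{d-1})$ and $t=v(x)$ as new variables, ranging over a half-ball $t\geq0$. Let $Y,\Pi,U$ be $x_d,\pi,u$ expressed in these variables. The derivatives $\partial_d$ and $\partial_j$, $j<d$, become $Y_t^{-1}\partial_t$ and $\partial_j-Y_jY_t^{-1}\partial_t$. So \eqref{hod1}--\eqref{hod2} is a second order system for $(Y,\Pi,U)$ with $d+2$ boundary conditions on $t=0$, and it is analytic in all its arguments.

At the origin, $\nabla Y=e_d$, $\nabla\Pi=e_1$ and $\nabla U=0$. With $\dot v=-\dot Y$, the principal part of the linearized problem at the origin is therefore
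\begin{gather*}
\Delta\dot v-\partial_1\partial_t\dot\Pi=0,\qquad\Delta\dot\Pi=0,\qquad\Delta\dot U=0\qquad(t>0),\\
\dot U=0,\qquad\partial_t\dot\Pi+\partial_1\dot v=0,\qquad\partial_t\dot v-\partial_1\dot\Pi=0\qquad(t=0).
\end{gather*}
This system is triangular and elliptic. A bounded solution with tangential frequency $\xi\neq0$ has $\dot U=0$ and
\[
\dot\Pi=\alpha\,e^{i\xi\cdot x'-|\xi|t},\qquad\dot v=\big(\beta+\tfrac i2\xi_1\alpha t\big)e^{i\xi\cdot x'-|\xi|t}.
\]
The boundary conditions read $|\xi|\alpha=i\xi_1\beta$ and $|\xi|\beta=-\frac i2\xi_1\alpha$. They imply $(|\xi|^2-\frac12\xi_1^2)\alpha=0$, so $\alpha=\beta=0$. Thus the complementing condition holds.

By Morrey's theorem \cite[Sections 6.7--6.8]{Mor}, a smooth solution of an analytic elliptic system with analytic complementing conditions on a flat boundary is analytic up to that boundary. Near the origin, $\Gamma$ is the graph $x_d=Y(x',0)$, so it is analytic.
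\end{proof}

\subsection{Application}
\begin{proposition}\label{identif}
Assume that $\Gamma_0$ is nowhere analytic, and let $\Gamma_{\rm obs}\subset\Gamma_e$ be open and non-empty. For $j=1,2$, let $(u_j,p_j)$ satisfy the boundary conditions of \eqref{sys} with the same $g$ and with $\ell=\ell_j$. Suppose that one of the following holds.
\begin{enumerate}
\item The $\ell_j\geq0$ are continuous, and $(u_j,p_j)\in H^2(\Omega)^d\times H^1(\Omega)$ both solve the stationary Stokes equations or both solve the stationary Navier--Stokes equations, without force.
\item The $\ell_j>0$ and $g$ are smooth and independent of time, and $(u_j,p_j)$ are finite energy solutions of $\partial_tu-\Delta u+\nabla p=0$, $\dv u=0$ on $(0,T)\times\Omega$.
\end{enumerate}
If $u_1\not\equiv0$ and $u_1=u_2$ on $\Gamma_{\rm obs}$ (for all $t\in(0,T)$ in the second case), then $\ell_1=\ell_2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{identif}]
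The two solutions have the same velocity and normal stress on $\Gamma_{\rm obs}$. These Cauchy data determine the solution, by \cite{FL}; see \cite[Theorem 1.3]{BCD} and \cite[Corollary 3.2]{BEG}. Hence $u_1=u_2$ and $(\ell_1-\ell_2)[\sigma(u_1,p_1)n]_\tau=0$ on $\Gamma_0$. Suppose that $\Gamma=\{\ell_1\ne\ell_2\}$ is not empty. The shear stress vanishes on this open set, so $u_1$ satisfies \eqref{over}. In the first case this contradicts Theorem \ref{analytic}.

In the second case, $u_1=w_0+\sum_{m\ge1}e^{-\mu_mt}w_m$. Here $w_0$ is the stationary solution, the $\mu_m>0$ are the distinct eigenvalues of \eqref{sys} with $g=0$ and $\ell=\ell_1$, and $w_m$ lies in the corresponding eigenspace. The series converges in every Sobolev space, locally uniformly for $\re t>0$. By analyticity in $t$ and uniqueness of the coefficients of a Dirichlet series, every $w_m$ satisfies \eqref{over}. Theorem \ref{analytic} gives $u_1\equiv0$, again a contradiction.
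\end{proof}

\section{Failure of unique continuation}\label{fail}
We return to the setting of Section \ref{weak}, where $\ell=0$.

\subsection{Main result}
\begin{theorem}\label{main}
Let $\Omega_0$ be a smooth symmetric domain. Let $\mathcal O$ be a symmetric open set that meets its wall, with $\overline{\mathcal O}\cap\Gamma_e=\emptyset$. Consider either problem (E), with $\lambda_k(\Omega_0)$ simple, or problem (S), with a symmetric $g$ for which the velocity is not identically zero.

Then there are a smooth symmetric domain $\Omega$, diffeomorphic to $\Omega_0$ and equal to $\Omega_0$ outside $\mathcal O$, and a non-empty open set $\Gamma\subset\partial\Omega\cap\mathcal O$, such that:
\begin{enumerate}
\item in case (E), $\lambda_k(\Omega)$ is simple and its eigenfunction satisfies $\nabla u=0$ on $\Gamma$;
\item in case (S), the solution in $\Omega$ with the same $g$ satisfies $u\not\equiv0$ and $\nabla u=0$ on $\Gamma$.
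\end{enumerate}
\end{theorem}

\begin{corollary}\label{cex}
For $d=2$ and for $d=3$, (UC) fails in a smooth domain diffeomorphic to the ball. For $d=2$ the counterexample can be taken to be the first eigenfunction.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cex}]
Let $j_{a,m}$ be the $m$-th positive zero of the Bessel function $J_a$. The first eigenvalue of the unit disc is $j_{1,1}^2$, and it is simple. In the unit ball, separation of variables gives one symmetric eigenfunction for each pair of integers $l,m\ge1$, with eigenvalue $j_{l+3/2,m}^2$. The smallest of these is simple. Theorem \ref{main} applies in both cases.
\end{proof}

\begin{remark}
By \cite{OZ}, every smooth plane domain can be approximated by domains with simple spectrum. So, for each $k$, the plane domains whose $k$-th eigenfunction violates (UC) are dense for the Hausdorff distance.
\end{remark}

\begin{remark}\label{invisible}
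In case (S), the pair $(u,p)$ of Theorem \ref{main} solves \eqref{sys} for \emph{every} $\ell\geq0$ that vanishes outside $\Gamma$. It is the only smooth solution, by the energy identity and Korn's inequality. Thus the slip length on $\Gamma$ cannot be identified, even from the flow in all of $\Omega$, and the assumption on the wall in Proposition \ref{identif} cannot be dropped.
\end{remark}

The proof of Theorem \ref{main} goes through the following intermediate configuration.

\begin{definition}
Let $\psi$ be smooth and clamped on a wall, and let $\omega=\Delta\psi$. A point of the wall is a \emph{point of incipient separation} if at this point
\[
\omega=\partial_\tau\omega=0\qquad\text{and}\qquad\partial_\tau^2\omega\;\partial_\nu\omega>0.
\]
Here $\partial_\tau$ is the derivative with respect to arc length along the wall and $\nu$ is the inner normal.
\end{definition}

\subsection{Shear flow over a cavity}
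We use the classical method of rational conformal maps \cite{Mus}. For $t\in[1,3]$, let
\[
Z_t(\zeta)=\zeta+\frac t{\zeta+i},\qquad\im\zeta\ge0 .
\]
This map is injective and $Z_t'\ne0$, because a product of two numbers with positive imaginary parts is never a positive real number. The image of the real axis is the curve
\[
x=\xi+\frac{t\xi}{1+\xi^2},\qquad y=-\frac t{1+\xi^2}.
\]
Since $dx/d\xi\ge1-t/8>0$, this is the graph of a smooth even function $\kappa_t$, with $-3\leq\kappa_t<0$ and $|\kappa_t|\le C(1+x^2)^{-1}$. The image of $Z_t$ is $\{y\geq\kappa_t(x)\}$. Define $\Psi_t$ on this set by
\begin{equation}\label{explicit}
\Psi_t(Z_t(\zeta))=\frac{(\im\zeta)^2}2\left(1-\frac{t^2}{(2+t)\,|\zeta+i|^2}\right),
\end{equation}
and extend it by zero.

\begin{lemma}\label{cavity}
The function $\Psi_t$ is the only function that is smooth and biharmonic on $\{y\ge\kappa_t(x)\}$, clamped on the graph of $\kappa_t$, zero below it, and such that $\nabla^2(\Psi_t-y_+^2/2)\in L^2(\R^2)$. It is even in $x$, and
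\begin{equation}\label{bottom}
\Delta\Psi_t(0,-t)=\frac{2-t}{(2+t)(1+t)}.
\end{equation}
For $t=2$, the point $(0,-2)$ is a point of incipient separation, at which $\partial_\nu\Delta\Psi_2>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cavity}]
Put $q=\zeta+i$ and $b=2t/(2+t)$. A direct computation gives
\[
\Delta_\zeta\big((\im\zeta)^2|q|^{-2}\big)=2\re q^{-2}+4|q|^{-4}.
\]
Therefore
\[
\Delta_\zeta(\Psi_t\circ Z_t)=1-\frac{t^2}{2+t}\big(\re q^{-2}+2|q|^{-4}\big)=\re\big[(1+bq^{-2})(1-t\bar q^{-2})\big].
\]
Dividing by $|Z_t'|^2=|1-tq^{-2}|^2$, we get
\[
(\Delta\Psi_t)\circ Z_t=\re\frac{q^2+b}{q^2-t}.
\]
So $\Psi_t$ is biharmonic and \eqref{bottom} holds. For $t=2$,
\[
\frac{q^2+1}{q^2-2}=-\frac{2i}3\zeta+\frac19\zeta^2+O(\zeta^3).
\]
The real part is $\xi^2/9+O(\xi^3)$ for $\zeta=\xi\in\R$, and its derivative with respect to $\im\zeta$ at $0$ is $2/3$. This proves the last assertion.

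As a function of $q$, $\Psi_t-y^2/2$ is a finite sum of smooth homogeneous functions of degree at most $0$. Its Hessian is thus $O(|z|^{-2})$ at infinity. Since $\{\kappa_t<y<0\}$ has finite area, $\nabla^2(\Psi_t-y_+^2/2)\in L^2(\R^2)$.

Let $v$ be the difference of two functions with the stated properties. It vanishes for $y<-3$ and $\nabla^2v\in L^2(\R^2)$. By Hardy's inequality in $y$, the functions $(1+|z|)^{-2}v$ and $(1+|z|)^{-1}\nabla v$ are in $L^2$. Test $\Delta^2v=0$ against $\chi(z/R)v$, where $\chi$ is a cut-off function, and let $R\to\infty$. This gives $\nabla^2v=0$, so $v=0$.
\end{proof}

\subsection{Creation of a point of incipient separation}
\begin{proposition}\label{point}
Let $(u_0,\lambda_0)$ solve (E) in $\Omega_0$, with $\lambda_0=\lambda_k(\Omega_0)$ simple, or solve (S). Assume that $\partial_nu_0\neq0$ at the origin of a chart. Then there is a modification of the wall, in an arbitrarily small neighbourhood of the origin, after which the solution has a point of incipient separation in that neighbourhood. In case (E) the solution meant is the $k$-th eigenfunction, and the $k$-th eigenvalue remains simple.
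\end{proposition}

\begin{proof}[Proof of Proposition \ref{point}]
Let $\psi_0=\psi_{u_0}$. By linearity we may assume that $\partial_y^2\psi_0(0)=1$. Fix a smooth function $\chi_0(x)$ with small support, with $0\le\chi_0\le1$ and $\chi_0=1$ near $0$. For small $\delta>0$ and $t\in[1,3]$, let $\Omega_{\delta,t}\supset\Omega_0$ be the domain whose wall in the chart is the graph of
\[
h_{\delta,t}(x)=h(x)+\delta\chi_0(x)\,\kappa_t(x/\delta).
\]
Then $|\Omega_{\delta,t}\setminus\Omega_0|\le C\delta^2$. All these domains lie in one fixed modification of $\Omega_0$, so $a_0$ is uniformly coercive on them.

\medskip\noindent\underline{Step 1}: energy estimate.
We have $u_0\in V(\Omega_{\delta,t})$. For $v\in V(\Omega_{\delta,t})$, Green's formula in $\Omega_0$ and integration along segments parallel to the $y$-axis give
\begin{equation}\label{resid}
|a_{\lambda_0}(u_0,v)-L(v)|=\Big|\int_{\Gamma_0}\sigma(u_0,p_0)n\cdot v\Big|\le C\int_{\Omega_{\delta,t}\setminus\Omega_0}|\nabla v|\le C\delta\|v\|_{H^1},
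\end{equation}
where $\Gamma_0$ is the wall of $\Omega_0$. In case (S), let $u_{\delta,t}$ be the solution in $\Omega_{\delta,t}$. In case (E), by \eqref{conv}, $\lambda_k(\Omega_{\delta,t})$ is simple for small $\delta$, and the other eigenvalues stay at a fixed distance from $\lambda_0$. We then let $u_{\delta,t}$ be the orthogonal projection of $u_0$ on the $k$-th eigenspace. Using coercivity in case (S) and the eigenfunction expansion in case (E), we deduce from \eqref{resid} that
\begin{equation}\label{energy}
\|u_{\delta,t}-u_0\|_{H^1}\le C\delta .
\end{equation}
For fixed $\delta$ the domains depend smoothly on $t$, so $u_{\delta,t}$ and its derivatives depend continuously on $t$ up to the wall.

\medskip\noindent\underline{Step 2}: blow-up.
Let $\psi_{\delta,t}$ be the stream function of $u_{\delta,t}$ and put $\Psi_{\delta,t}(z)=\delta^{-2}\psi_{\delta,t}(\delta z)$. By \eqref{energy},
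\[
\big\|\nabla^2\big(\Psi_{\delta,t}-\delta^{-2}\psi_0(\delta\,\cdot)\big)\big\|_{L^2(\mathcal N/\delta)}\le C,
\]
and $\delta^{-2}\psi_0(\delta\,\cdot)\to y_+^2/2$ in $H^2_{\rm loc}$. Since $\Psi_{\delta,t}$ vanishes below the wall, it is bounded in $H^2_{\rm loc}$.

Let $\delta_j\to0$ and $t_j\to t$. The rescaled walls converge to the graph of $\kappa_t$, and the rescaled operators converge to $\Delta^2$, locally in $\mathcal C^\infty$. By elliptic regularity, a subsequence of $\Psi_{\delta_j,t_j}$ converges with all its derivatives, locally up to the wall. The limit has the properties listed in Lemma \ref{cavity}, so it is $\Psi_t$. Hence $\Psi_{\delta,t}\to\Psi_t$ in this sense as $\delta\to0$, uniformly in $t$.

\medskip\noindent\underline{Step 3}: choice of the depth.
Let $s_t(x)$ and $s_{\delta,t}(x)$ be the traces of $\Delta\Psi_t$ and $\Delta\Psi_{\delta,t}$ on their walls. By Lemma \ref{cavity}, there are $r>0$ and $t_-<2<t_+$ such that $s_t''>0$ and $\partial_\nu\Delta\Psi_t>0$ for $|x|\le r$ and $t\in[t_-,t_+]$. Since $s_t$ is even, $s_t'(-r)<0<s_t'(r)$. For small $\delta$, all these inequalities also hold for $\Psi_{\delta,t}$.

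The minimum of $s_{\delta,t}$ on $[-r,r]$ is therefore attained in the interior. It is continuous in $t$. By \eqref{bottom} it is positive at $t_-$ and negative at $t_+$ when $\delta$ is small. So it vanishes for some $t$, and the minimum point is then a point of incipient separation.
\end{proof}

\subsection{From a point to an arc}
\begin{proposition}\label{arc}
Let $(u_0,\lambda_0)$ solve (E) in $\Omega$, with $\lambda_0=\lambda_k(\Omega)$ simple, or solve (S). Assume that the origin of a chart is a point of incipient separation of $\psi_0=\psi_{u_0}$. For every small $\eps>0$ there is $\eta\in\mathcal C_c^\infty(-2,2)$, bounded independently of $\eps$, with the following property. In the domain with wall
\[
y=h(x)+\eps^2\eta(x/\eps),
\]
the same problem has a non-zero solution whose gradient vanishes on the part $|x|<\eps$ of the wall. In case (E), its eigenvalue is the $k$-th one and is simple.
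\end{proposition}

\begin{proof}[Proof of Proposition \ref{arc}]
We first solve the free boundary problem in a small neighbourhood of the origin, with the outer flow as a parameter. We then match it with the outer flow by a fixed point argument.

\medskip\noindent\underline{Step 1}: rescaling.
We replace $y$ by $y-h(x)$. This preserves areas and makes the wall flat. In the new coordinates, $P_\lambda=\sum_{|\alpha|\le4}c_\alpha(z,\lambda)\partial^\alpha$ has smooth coefficients, and its principal part at the origin is $\Delta^2$. The function $\psi_0$ is divisible by $y^2$, and $\partial_y^2\psi_0(x,0)=\omega/(1+h'^2)$, where $\omega$ is the trace of the original Laplacian of $\psi_0$. After multiplying the solution by a constant, the hypothesis therefore gives
\begin{equation}\label{taylor}
\psi_0=\frac{y^3}6+\psi_4+O(|z|^5),\qquad\partial_y^2\psi_4(x,0)=\gamma x^2,\quad\gamma>0,
\end{equation}
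where $\psi_4$ is a homogeneous quartic polynomial divisible by $y^2$. At scale $\eps$ the operator is
\[
P^\eps=\sum_{|\alpha|\le4}\eps^{4-|\alpha|}c_\alpha(\eps z,\lambda)\,\partial^\alpha .
\]

Let $B_r=\{|z|<r\}$ and $B_r^+=B_r\cap\{y>0\}$. Fix a smooth domain $D$ with $B_{10}^+\subset D\subset B_{20}^+$, and put $I=[-2,2]$. Fix smooth functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $\chi(x)$ is compactly supported in $(-2,2)$ and equals $1$ on $[-1,1]$;
\item $\chi_1(y)$ is compactly supported in $(-1,1)$ and equals $1$ near $0$;
\item $\chi_2(z)$ equals $0$ on $B_4$ and $1$ outside $B_5$;
\item $\chi_3(z)$ equals $1$ on $B_6$ and $0$ outside $B_7$.
\end{itemize}
The unknown is $\beta\in\mathcal C^\infty(I)$, and we set
\[
\eta=-\chi\beta,\qquad T(x,y)=\big(x,\;y+\eps\eta(x)\chi_1(y)\big).
\]
For small $\eps$, $T$ is a diffeomorphism. It is the identity outside $B_3$ and maps $\{y>0\}$ onto $\{y>\eps\eta(x)\}$. Define $P^\eps_\eta$ by $P^\eps_\eta(f\circ T)=(P^\eps f)\circ T$. Then
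\[
P^\eps_\eta=\Delta^2+\eps R,
\]
where the coefficients of $R$ are smooth functions of $\eps,\lambda,z,\eta(x),\dots,\eta^{(4)}(x)$, including at $\eps=0$.

\medskip\noindent\underline{Step 2}: the local problem.
The parameter is
\[
\theta=(\mu,\lambda,\phi,F)\in\R^2\times\mathcal C^\infty(\overline D)^2,\qquad\eps=\mu^2 .
\]
Writing $\eps=\mu^2$ keeps $\eps\geq0$ on a full neighbourhood of $\theta_0=(0,\lambda_0,\psi_4,0)$. For $\mu$ small, and $\lambda$ and $\|\beta\|_{\mathcal C^6}$ bounded, Lemma \ref{slip} with $\ell=0$ defines a smooth tame map $W=W(\theta,\beta)$ by
\begin{equation}\label{W}
P^\eps_\eta W=\chi_2F-R(y^3/6)\ \text{ in }D,\qquad W-\chi_2\phi\ \text{ clamped on }\partial D.
\end{equation}
The function $\Psi=y^3/6+\eps W$ satisfies $P^\eps_\eta\Psi=\eps\chi_2F$ and is clamped on $\{y=0,\ |x|<4\}$. On $I$ we put
\[
s=\partial_y^2W(\cdot,0),\qquad c=\partial_y^3\Psi(\cdot,0)=1+\eps\,\partial_y^3W(\cdot,0),
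\]
so that $\partial_y^2\Psi(\cdot,0)=\eps s$. We shall solve
\begin{equation}\label{A}
A(\theta,\beta):=s-(1-\chi)\beta=0\qquad\text{on }I.
\end{equation}
This equation forces $s=0$ on $[-1,1]$. It also gives $s$ the sign of $\beta$ on the rest of $I$.

\medskip\noindent\underline{Step 3}: linearization.
We denote by a dot the derivative in a direction $\dot\beta$, so that $\dot\eta=-\chi\dot\beta$. Let
\[
X=\frac{\dot\eta\chi_1}{1+\eps\eta\chi_1'}\,\partial_y,\qquad U=\dot W-X\Psi .
\]
Differentiating the definition of $P^\eps_\eta$ gives $\dot P^\eps_\eta=\eps[X,P^\eps_\eta]$. Differentiating $P^\eps_\eta\Psi=\eps\chi_2F$ then gives
\[
\eps P^\eps_\eta U=-\eps XP^\eps_\eta\Psi=0,
\]
because $\chi_2$ vanishes near the support of $X$. So $P^\eps_\eta U=0$ for $\eps>0$, and by continuity also for $\eps=0$.

The function $\dot W$ is clamped on $\partial D$, and $X=\dot\eta\,\partial_y$ near $y=0$. Hence $U=0$ and $\partial_\nu U=-\eps s\dot\eta$ on $\partial D$, where $s\dot\eta$ is extended by zero outside $I$. Moreover, $\dot s=\partial_y^2U(\cdot,0)+c\dot\eta$.

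For smooth $f$ supported in the support of $\chi$, let $\Lambda f=\partial_y^2v(\cdot,0)|_I$, where $P^\eps_\eta v=0$ in $D$, and $v=0$, $\partial_\nu v=f$ on $\partial D$. We have shown that $\dot s=c\dot\eta-\eps\Lambda(s\dot\eta)$. With $e=1-\chi+\chi c$, this gives
\begin{equation}\label{DA}
D_\beta A\,\dot\beta=-e\dot\beta+\eps\Lambda(\chi s\dot\beta)=\mathcal M\dot\beta+\eps\Lambda(\chi A\dot\beta),
\end{equation}
where
\[
\mathcal M\dot\beta:=-e\dot\beta+\eps\Lambda\big(\chi(1-\chi)\beta\dot\beta\big).
\]

When $\mu=0$ we have $U=0$ and $\Psi=y^3/6$. Integrating in $\beta$, we find
\begin{equation}\label{mu0}
W(\theta,\beta)=W(\theta,0)+\tfrac12\eta\chi_1y^2\qquad\text{if }\mu=0 .
\end{equation}
For $\lambda=\lambda_0$ we have $P^\eps\big(\eps^{-3}\psi_0(\eps\,\cdot)\big)=0$. The term of order $\eps$ in this identity shows, by \eqref{taylor} and \eqref{W}, that $W(\theta_0,0)=\psi_4$. By \eqref{mu0}, $A(\theta_0,\beta)=\gamma x^2-\beta$. This vanishes exactly at $\beta_0=\gamma x^2$.

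\medskip\noindent\underline{Step 4}: solution of the local problem.
On a neighbourhood of $(\theta_0,\beta_0)$ we have $e>1/2$ on $I$, and $\beta>0$ for $1\le|x|\le2$. There the function
\[
\ell=\eps\chi(1-\chi)\beta/e,
\]
extended by zero, is smooth and \emph{non-negative} on $\partial D$. Given $G\in\mathcal C^\infty(I)$, we use Lemma \ref{slip} to solve
\[
P^\eps_\eta v=0\ \text{ in }D,\qquad v=0,\quad\partial_\nu v-\ell\,\partial_\nu^2v=-\ell G\ \text{ on }\partial D,
\]
and we set $JG=(\partial_y^2v(\cdot,0)-G)/e$. Then $\partial_\nu v=\eps\chi(1-\chi)\beta\,JG$, so
\[
\mathcal MJG=-e\,JG+\partial_y^2v(\cdot,0)=G .
\]
By \eqref{DA}, $D_\beta A\,JG=G+Q\{A,G\}$ with $Q\{G',G\}=\eps\Lambda(\chi G'JG)$. The maps $A$, $J$ and $Q$ are smooth tame by Lemma \ref{slip}. Theorem \ref{NM} provides a neighbourhood $\mathcal U$ of $\theta_0$ and a continuous map $\theta\mapsto\beta(\theta)$ on $\mathcal U$ that solves \eqref{A}.

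Put
\[
S(\theta)=W(\theta,\beta(\theta))-W(\theta,0).
\]
This function is clamped on $\partial D$ and satisfies $P^\eps S=0$ in $D\setminus\overline{B_3}$. Let $\mathcal X$ be the space of functions in $\mathcal C^\infty(\overline D)$ supported in $\{6\le|z|\le7\}$. The commutator $[P^\eps,\chi_3]S$ belongs to $\mathcal X$. Local elliptic estimates give constants $N_j$, independent of $\theta\in\mathcal U$, such that
\begin{equation}\label{comm}
\big\|[P^\eps,\chi_3]S\big\|_j\le N_j\,\|S\|_{L^2(D\setminus B_3)}\qquad\text{for all }j\ge0 .
\end{equation}
By \eqref{mu0}, the right-hand side vanishes when $\mu=0$.

\medskip\noindent\underline{Step 5}: the outer problem.
Let $F\in\mathcal X$ with $\|F\|_0\le1$, and let $\eps>0$ be small. On the space $V(\Omega)$ of the unmodified domain, consider
\[
\mathcal F(v)=\int\rho^{-1}F(z/\eps)\,\psi_v(z)\,dz .
\]
Since $\psi_v$ is clamped on the wall, $\|\psi_v\|_{L^2(B^+_{7\eps})}\le C\eps^2\|v\|_{H^1}$. So the norm of $\mathcal F$ is at most $C\eps^3\|F\|_0$.

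In case (S), put $\lambda=0$ and solve $a_0(w,\cdot)=\mathcal F$ in $V(\Omega)$. In case (E), put $\lambda=\lambda_0-\mathcal F(u_0)/(u_0,u_0)$ and solve $a_\lambda(w,\cdot)=\mathcal F$ in the orthogonal complement of $u_0$. This is possible, with a uniform bound, because $\lambda_0$ is simple. In both cases $u=u_0+w$ satisfies
\begin{equation}\label{outer}
a_\lambda(u,\cdot)=L+\mathcal F\ \text{ on }V(\Omega),\qquad\|w\|_{H^1}+|\lambda-\lambda_0|\le C\eps^3\|F\|_0 .
\end{equation}

Define $\Phi$ and $\phi$ by
\[
\Phi(z)=\eps^{-3}\psi_u(\eps z)=y^3/6+\eps\phi(z).
\]
By \eqref{stream}, $P^\eps\Phi=\eps F$. The function $\tilde w=\eps^{-4}\psi_w(\eps\,\cdot)$ is clamped on $y=0$. By \eqref{outer}, its norm in $H^2(B_{30}^+)$ is at most $C\|F\|_0$, and it solves
\[
P^\eps\tilde w=F-(\lambda-\lambda_0)(M\psi_0)(\eps\,\cdot).
\]
Local elliptic estimates and \eqref{taylor} give constants $C_j$, independent of $\eps$ and $F$, such that
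\begin{equation}\label{phi}
\|\phi-\psi_4\|_j\le C_j\big(\eps+\|F\|_j\big)\qquad\text{for all }j\ge0 .
\end{equation}
For fixed $\eps$, the parameter $\theta_\eps(F)=(\sqrt\eps,\lambda,\phi,F)$ depends continuously on $F\in\mathcal X$. Since $\chi_2F=F$ and $(1-\chi_2)\phi$ is clamped on $\partial D$, uniqueness in \eqref{W} gives
\begin{equation}\label{Wphi}
W(\theta_\eps(F),0)=\phi .
\end{equation}

\medskip\noindent\underline{Step 6}: matching.
For $\delta>0$, the set
\[
\mathcal K=\{F\in\mathcal X:\ \|F\|_j\le\delta N_j\text{ for all }j\}
\]
is convex and compact in $\mathcal C^\infty(\overline D)$. Let $\mathcal K'$ be the compact set of all $\theta$ such that
\[
\mu^2\le\delta,\qquad|\lambda-\lambda_0|\le\delta,\qquad F\in\mathcal K,\qquad\|\phi-\psi_4\|_j\le\delta C_j(1+N_j)\ \text{ for all }j .
\]
The set $\mathcal U$ contains a neighbourhood of $\theta_0$ defined by finitely many norms. We can therefore fix $\delta$ so small that $\mathcal K'\subset\mathcal U$ and $\delta N_0\le1$. By \eqref{outer} and \eqref{phi}, $\theta_\eps(\mathcal K)\subset\mathcal K'$ for small $\eps$.

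The function $\theta\mapsto\|S(\theta)\|_{L^2(D\setminus B_3)}$ is continuous on the compact set $\mathcal K'$ and vanishes for $\mu=0$. So it is at most $\delta$ when $\eps$ is small. By \eqref{comm}, the continuous map
\[
F\longmapsto-[P^\eps,\chi_3]\,S(\theta_\eps(F))
\]
then sends $\mathcal K$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $F$.

For this $F$, let $\theta=\theta_\eps(F)$, $\eta=-\chi\beta(\theta)$ and
\[
\widetilde\Psi=\Phi+\eps\chi_3S(\theta).
\]
On $B_6^+$, \eqref{Wphi} gives $\widetilde\Psi=y^3/6+\eps W(\theta,\beta(\theta))$, so $P^\eps_\eta\widetilde\Psi=\eps\chi_2F=0$. Outside $\overline{B_3}$,
\[
P^\eps_\eta\widetilde\Psi=\eps F+\eps[P^\eps,\chi_3]S=0 .
\]
Moreover, $\widetilde\Psi$ is clamped on $y=0$ and equals $\Phi$ outside $B_7$. By \eqref{A}, $\partial_y^2\widetilde\Psi(x,0)=0$ for $|x|\le1$. The functions $\eta$ and $W$ are bounded independently of $\eps$, because $\theta\in\mathcal K'$. In particular $\widetilde\Psi\not\equiv0$.

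We now undo the map $T$, the scaling and the flattening. We obtain a clamped solution of $P_\lambda\widetilde\psi=0$ above the wall $y=h(x)+\eps^2\eta(x/\eps)$. It equals $\psi_u$ at distance more than $C\eps$ from the origin. Let $\widetilde\Omega$ be the modified domain. Let $\tilde u\in V(\widetilde\Omega)$ be equal to $\rho^{-1}\nabla^\perp\widetilde\psi$ in the chart and to $u$ elsewhere. Then $\nabla\tilde u=0$ on the part $|x|<\eps$ of the wall.

It remains to check \eqref{wf}. Let $\chi_4\in\mathcal C_c^\infty(\mathcal N)$ be equal to $1$ on a fixed neighbourhood of the origin. Split $v\in V(\widetilde\Omega)$ as $v=v_1+v_2$, with $v_1=\rho^{-1}\nabla^\perp(\chi_4\psi_v)$. By \eqref{stream}, $a_\lambda(\tilde u,v_1)=0=L(v_1)$. The field $v_2$ and its stream function vanish near the origin. So $v_2\in V(\Omega)$ and $\mathcal F(v_2)=0$, and \eqref{outer} gives $a_\lambda(\tilde u,v_2)=a_\lambda(u,v_2)=L(v_2)$. Thus $\tilde u$ solves \eqref{wf} in $\widetilde\Omega$.

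In case (E), $\lambda\to\lambda_0$ as $\eps\to0$. By \eqref{conv}, $\lambda$ is the $k$-th eigenvalue of $\widetilde\Omega$ and is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_0$ be the solution in $\Omega_0$. If $\partial_nu_0$ vanishes on $\Gamma_0\cap\mathcal O$, take $\Omega=\Omega_0$. Otherwise it is non-zero at some point of $\Gamma_0\cap\mathcal O$ off the axis. Apply Proposition \ref{point} at this point, and then Proposition \ref{arc} at the resulting point of incipient separation. Both modifications can be made inside $\mathcal O$. Each replaces a graph by a nearby smooth graph, so it does not change the diffeomorphism type of the domain.
\end{proof}

\subsection{Evolution problem}
Let $\Gamma_e=\emptyset$. Consider the control system
\begin{equation}\label{control}
\partial_tw-\Delta w+\nabla\pi=0,\quad\dv w=0\ \text{ in }(0,T)\times\Omega,\qquad w=f\ \text{ on }(0,T)\times\partial\Omega,
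\end{equation}
where $f$ is smooth, tangential and compactly supported in $(0,T)\times\Gamma$. The state space $H$ consists of the divergence-free fields in $L^2(\Omega)^d$ with zero normal trace. No symmetry is imposed on $w$ or $f$.

\begin{corollary}\label{ctrl}
Let $\Omega$, $\Gamma$, $u$, $\lambda$ be as in case (E) of Theorem \ref{main}. For every $T>0$ and every control $f$,
\begin{equation}\label{frozen}
(w(T),u)=e^{-\lambda T}(w(0),u).
\end{equation}
So \eqref{control} is neither approximately controllable nor null controllable, in any time. On the other hand, in any smooth domain, \eqref{control} is approximately controllable in every time if $\Gamma$ is nowhere analytic.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{ctrl}]
Let $\varphi$ solve the backward Stokes system with the no-slip condition and $\varphi(T)\in H$. Since $f\cdot n=0$, Green's formula contains no pressure term:
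\[
(w(T),\varphi(T))-(w(0),\varphi(0))=-\int_0^T\!\!\int_\Gamma f\cdot\partial_n\varphi .
\]
The choice $\varphi=e^{\lambda(t-T)}u$ gives \eqref{frozen}.

Now let $\Gamma$ be nowhere analytic, and let $\varphi(T)$ be orthogonal to all states reachable from rest. Since $\partial_n\varphi$ is tangential, it vanishes on $(0,T)\times\Gamma$. As in the proof of Proposition \ref{identif}, each spectral component of $\varphi(T)$ satisfies \eqref{over}. Theorem \ref{analytic} gives $\varphi(T)=0$, so the reachable states are dense.
\end{proof}

When $d=2$ and $k=1$, \eqref{frozen} shows that no such control can speed up the slowest mode. Also, $e^{-\lambda t}u$ is a freely decaying flow that satisfies Navier's condition for every slip length vanishing outside $\Gamma$, even a time-dependent one.

\subsection{Conclusion}
The pressure cannot be removed from the Cauchy data of the Stokes system, even when homogeneous no-slip conditions hold on the whole boundary. It can be removed on every nowhere analytic part of a smooth wall, and there one measurement identifies the slip length.

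Several questions remain open. Our domains contain a small cavity, and we do not know whether (UC) can fail in a convex domain. Our three-dimensional examples are axisymmetric. Without symmetry, one scalar displacement of the wall would have to cancel two components of the shear. Finally, the slip lengths in Remark \ref{invisible} vanish outside $\Gamma$, and we have not treated the corresponding construction for a wall with $\ell>0$ everywhere.

\appendix
\section{The boundary problem with degenerate slip}
\begin{proof}[Proof of Lemma \ref{slip}]
Near $\partial D$ we use as coordinates the arc length $\tau$ and the distance $t$ to the boundary, so that $\partial_\nu=\partial_t$. Subtracting a cut-off of $G_0(\tau)+tG_1(\tau)$ from $v$, which is a tame operation, reduces the problem to $G_0=G_1=0$.

Let $m_k$ be the sum of the $\mathcal C^{k+4}$ norms of $\ell$ and of the coefficients of $P$. Below, $C$ depends only on $k$ and on an upper bound for $m_2$. We use the standard consequence of interpolation
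\begin{equation}\label{moser}
\big\||\nabla^if|\,|\nabla^jg|\big\|_0\le C\big(\|f\|_{\mathcal C^0}\|g\|_l+\|f\|_{\mathcal C^l}\|g\|_0\big),\qquad i+j\le l .
\end{equation}

\medskip\noindent\underline{Step 1}: energy inequality.
Let $v$ be smooth with $v=0$ on $\partial D$. Two integrations by parts give
\[
\int_Dv\,\Delta^2v=\int_D|\nabla^2v|^2+\int_{\partial D}\partial_\nu v\,\partial_\nu^2v,
\]
and $\|\nabla^2v\|_0$ is equivalent to $\|v\|_2$. We treat the terms of $P-\Delta^2$ in the same way. The interior terms are $O(\delta_0)\|v\|_2^2$. The boundary terms are multiples of $\partial_\nu v\,\partial_\nu^2v$, of $\partial_\nu v\,\partial_\tau\partial_\nu v$ and of $(\partial_\nu v)^2$. After an integration by parts in $\tau$, the last two kinds are also $O(\delta_0)\|v\|_2^2$. So, for small $\delta_0$,
\begin{equation}\label{coer}
\int_Dv\,Pv\ge c_0\|v\|_2^2+\int_{\partial D}\varrho\,\partial_\nu v\,\partial_\nu^2v,
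\end{equation}
where $c_0>0$, and $\varrho\ge1/2$ is the principal symbol of $P$ evaluated at $\nu$. For a solution of \eqref{slipeq}, the last integral is $\int\varrho\,\ell\,(\partial_\nu^2v)^2\geq0$. This proves uniqueness and $\|v\|_2\le C\|F\|_0$.

\medskip\noindent\underline{Step 2}: tangential derivatives.
Let $v$ be a smooth solution and let $k\ge2$. Let $X$ be a smooth vector field equal to $\partial_\tau$ near $\partial D$. Put $v_k=X^kv$ and $w=\partial_\nu^2v|_{\partial D}$. On $\partial D$,
\[
v_k=0,\qquad\partial_\nu v_k=\partial_\tau^k(\ell w),\qquad\partial_\nu^2v_k=\partial_\tau^kw .
\]
We apply \eqref{coer} to $v_k$. Its boundary term is
\[
\int\varrho\,\ell\,(\partial_\tau^kw)^2+k\int\varrho\,\ell'\,\partial_\tau^{k-1}w\,\partial_\tau^kw+\sum_{j=2}^k\binom kj\int\varrho\,\ell^{(j)}\,\partial_\tau^{k-j}w\,\partial_\tau^kw .
\]
The first integral is non-negative. The second equals $-\frac12\int(\varrho\ell')'(\partial_\tau^{k-1}w)^2$. In the sum, we move one derivative off $\partial_\tau^kw$ and apply \eqref{moser} with $f=\ell''$. By the trace theorem, the boundary term is therefore at least
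\[
-C\big(\|w\|_{k-1}^2+m_k^2\|w\|_0^2\big)\ge-C\big(\|v\|_{k+3/2}^2+m_k^2\|v\|_3^2\big).
\]

In the interior, $Pv_k=X^kF+[P,X^k]v$, and the commutator has order $k+3$. Its terms of top order contain at most one derivative of the coefficients of $P$. We integrate them by parts once, using $v_k=0$ on $\partial D$. The other terms are estimated by \eqref{moser}. This gives
\[
\Big|\int_Dv_k\,Pv_k\Big|\le C\|v\|_{k+1}\big(\|F\|_k+\|v\|_{k+2}+m_k\|v\|_0\big).
\]
Altogether,
\begin{equation}\label{tang}
\|v_k\|_2\le C\Big(\|F\|_k+\|v\|_{k+1}^{1/2}\|v\|_{k+2}^{1/2}+\|v\|_{k+3/2}+m_k\|v\|_3\Big).
\end{equation}

\medskip\noindent\underline{Step 3}: all derivatives.
The elliptic estimate for the Dirichlet problem, proved as usual by freezing the coefficients and with commutators bounded by \eqref{moser}, reads
\[
\|v\|_{k+2}\le C\big(\|F\|_{k-2}+\|\partial_\nu v\|_{H^{k+1/2}(\partial D)}+m_k\|v\|_0\big).
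\]
By the trace theorem, $\|\partial_\nu v\|_{H^{k+1/2}(\partial D)}\le C(\|v_k\|_2+\|v\|_2)$. We insert \eqref{tang} and absorb the intermediate norms by interpolation:
\[
\|v\|_{k+2}\le C\big(\|F\|_k+m_k\|v\|_3\big).
\]
For $k=2$, interpolation and Step 1 give $\|v\|_4\le C\|F\|_2$. Hence
\begin{equation}\label{tame}
\|v\|_{k+2}\le C\big(\|F\|_k+m_k\|F\|_2\big)\qquad\text{for all }k\ge2 .
\end{equation}
No positive lower bound for $\ell$ has been used.

\medskip\noindent\underline{Step 4}: existence and dependence on parameters.
If $\ell>0$ and $\delta_0$ is small, \eqref{slipeq} is a regular elliptic problem. It is homotopic, through regular elliptic problems, to the invertible problem for $\Delta^2$ with boundary operators $v$ and $\Delta v$. So it has index zero, and it is solvable by Step 1. For $\ell\ge0$, we solve the problem with $\ell+1/j$ and let $j\to\infty$, using \eqref{tame}.

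The difference of the solutions for two pairs $(P,\ell)$ solves a problem of the form \eqref{slipeq}. So \eqref{tame} also shows that $v$ depends continuously on $P$, $\ell$ and the data. Thus the inverses form a continuous tame family. By \cite[Theorem II.3.1.1]{Ham}, a continuous tame family of inverses of a smooth tame family of linear maps is smooth tame.
\end{proof}

\end{document}
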